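\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumitem, hyperref}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{sublem}{Sublemma}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\T{\mathcal{T}}

\begin{document}

\title[The isoperimetric problem for convex hulls in space]{The isoperimetric problem for convex hulls of space curves and optimal trajectories of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the curves in $\R^3$ that minimize the large deviations rate functional of a random walk, given their distinct endpoints and the volume of their convex hull. For every three-dimensional distribution of increments with finite Laplace transform and every volume below a positive threshold, we find all minimizers and the exact rate function. The minimizers are convex, and are constructed from the largest plane section of a sub-level set of the tilted cumulant generating function. In particular, if the endpoints of a curve of length $L$ are at a distance $D$ close enough to $L$, then its convex hull has volume at most $D(L^2-D^2)/(12\pi)$, with equality only for a helix. No convexity is assumed. We also show that the threshold cannot be removed: in contrast to the planar case, some random walks in $\R^3$ have only non-convex optimal trajectories for a suitable volume.
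\end{abstract}

\maketitle

\section{Introduction}

Let $S_n=X_1+\ldots+X_n$ be a random walk in $\R^3$ with independent identically distributed increments, and let $V_n$ be the volume of the convex hull of $0,S_1,\ldots,S_n$. We ask how the walk moves when $V_n$ is of the order $n^3$. Throughout, $X_1$ is not supported on a plane and $K(u):=\log\E e^{u\cdot X_1}$ is finite on $\R^3$. The convex conjugate of $K$ is denoted by $I$.

A {\it curve} is an absolutely continuous mapping $h:[0,1]\to\R^3$ with $h(0)=0$. Write $V(h)$ for the volume of its convex hull and $I_C(h):=\int_0^1I(h'(t))dt$ for its energy. By Mogulskii's theorem and the contraction principle \cite[Theorems~5.1.2 and~4.2.1]{DZ}, the pairs $(V_n/n^3,S_n/n)$ and the variables $V_n/n^3$ satisfy large deviations principles with the rate functions
\begin{equation}\label{eq: J}
\mathcal J(a,x):=\min_{V(h)=a,\ h(1)=x}I_C(h),\qquad \mathcal J_V(a):=\min_{V(h)=a}I_C(h).
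\end{equation}

In the plane, the analogous problem was posed by Akopyan and Vysotsky~\cite{AV}, and solved by Vysotsky~\cite{V} for increments not supported on a half-plane. The solution starts with {\it convexification}: ordering the edges of a planar polygonal line by direction keeps its energy and does not decrease the area of its convex hull. This replaces the area by the signed area, to which variational calculus applies. The resulting curves resemble the isoperimetrix of Busemann~\cite{Busemann}. Related variational problems govern the laws of the iterated logarithm for convex hulls~\cite{Cygan}.

A space curve is called {\it convex} if it visits every plane at most three times. Its inscribed polygonal lines span cyclic polytopes, which gives the classical formula
\begin{equation}\label{eq: signed}
V(h)=|\tilde V(h)|,\quad\text{where}\quad \tilde V(h):=\frac16\int_0^1\det\big(h(t),h'(t),h(1)\big)dt;
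\end{equation}
see \cite{ALM, Egervary, Nudelman}. Egerv\'ary~\cite{Egervary} proved that one turn of a helix has the largest convex hull among the convex curves of a given length. Schoenberg~\cite{Schoenberg} and Nudel'man~\cite{Nudelman} treated convex curves in higher dimensions. Removing the assumption of convexity in $\R^3$ is an old problem, discussed in the survey of Zalgaller~\cite{Zalgaller}. For arbitrary curves, Tilli~\cite{Tilli} proved that $6V(h)$ does not exceed the volume of the zonoid generated by $h'$. This bound ignores the order of the velocities, and the isoperimetric constant it gives exceeds Egerv\'ary's.

Our main result, Theorem~\ref{thm: main}, solves the first problem in \eqref{eq: J} for an arbitrary $I$, when $x\neq0$ and $a$ is below a positive threshold. It also solves the second one, for walks with a drift and small $a$. Its Euclidean case, Theorem~\ref{thm: length}, is a sharp isoperimetric inequality for all sufficiently taut space curves, a counterpart of the planar inequality of Pach~\cite{Pach} for curves with fixed endpoints. We know of no published sharp bound for the volume of the convex hull in terms of the Euclidean length that is free of convexity assumptions.

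These results cannot be obtained by convexification, which fails in $\R^3$ by Theorem~\ref{thm: nonconvex}. We instead subtract from Tilli's bound an explicit defect, which depends on the order of the velocities (Lemma~\ref{lem: defect}). Small deviations of the velocity from that of a helix create a defect of one kind, and large deviations create a defect of another. Together they make convex curves optimal in a full $L^1$-neighbourhood (Lemma~\ref{lem: stability}).

Our thresholds come from a compactness argument and are not explicit. We do not settle the classical problem for the Euclidean length with free endpoints.

\section{The main results}

Let $\mathcal D$ be the interior of the convex hull of the support of $X_1$. For $x\in\mathcal D\setminus\{0\}$ and $\alpha>0$, consider the strictly convex body
\[
\Omega_{\alpha,x}:=\{u\in\R^3:K(u)-u\cdot x+I(x)\le\alpha\}.
\]
Among its sections by the planes orthogonal to $x$, exactly one has the largest area. Denote this area by $E=E(\alpha,x)$ and the boundary of this section by $\Gamma$. With $\ell:=x/|x|$ and $\sigma$ the length measure, put
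\[
\lambda:=\int_\Gamma\frac{\sigma(du)}{|\ell\times\nabla K(u)|}.
\]
Given a point $u(0)\in\Gamma$ and a sign, define a curve $h$ by
\begin{equation}\label{eq: curve}
u'(t)=\pm\lambda\,\ell\times\nabla K(u(t)),\qquad h(t):=\int_0^t\nabla K(u(r))dr.
\end{equation}
Thus $u$ goes once around $\Gamma$ in unit time. The projection of $h$ along $x$ is a copy of $\Gamma$, turned through a right angle and scaled by $1/\lambda$.

\begin{theorem}\label{thm: main}
1. For every compact set $\mathcal X\subset\mathcal D\setminus\{0\}$ there is an $a_0>0$ such that for all $x\in\mathcal X$ and $a\in(0,a_0]$, the equation
\begin{equation}\label{eq: alpha}
\frac{\partial}{\partial\alpha}\sqrt{E(\alpha,x)}=\sqrt{\frac{|x|}{12a}}
\end{equation}
has a unique solution $\alpha>0$, and the minimizers for $\mathcal J(a,x)$ are exactly the curves \eqref{eq: curve}. They are $C^\infty$-smooth and convex, and
\begin{equation}\label{eq: rate}
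\mathcal J(a,x)=I(x)+2E/\lambda-\alpha.
\end{equation}

2. If $\mu:=\E X_1\neq0$, then for all sufficiently small $a>0$, every minimizer for $\mathcal J_V(a)$ is one of these convex curves, with $x$ close to $\mu$.
\end{theorem}

\begin{theorem}\label{thm: length}
There is a constant $c_*<1$ such that every curve $h$ of length $L$ with $D:=|h(1)|\ge c_*L$ satisfies
\begin{equation}\label{eq: Dido}
V(h)\le\frac{D(L^2-D^2)}{12\pi}.
\end{equation}
If $D<L$, equality holds if and only if $h$ traverses one full turn of a circular helix.
\end{theorem}

\begin{theorem}\label{thm: nonconvex}
There exist an $a>0$ and a distribution of $X_1$, with finite Laplace transform, a smooth positive density and a non-zero mean, such that every minimizer $h$ for $\mathcal J_V(a)$ satisfies $|\tilde V(h)|<V(h)$. In particular, no minimizer is convex.
\end{theorem}

We add a few comments and examples.
\begin{enumerate}[leftmargin=*, label=\alph*)]
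\item Formula \eqref{eq: rate} is exact on the whole interval $(0,a_0]$. Even with both endpoints fixed, the minimizers form two one-parameter families.

\item In the plane, the optimal trajectories of a walk with a positive density are convex for every area \cite[Theorem~1]{V}. Theorem~\ref{thm: nonconvex} shows that a restriction on $a$ is necessary in space. Some restriction on $D/L$ is also necessary in \eqref{eq: Dido}, as any non-planar closed curve shows.

\item If $X_1$ is standard Gaussian, then $\Omega_{\alpha,x}$ is the ball of radius $\sqrt{2\alpha}$ centred at $x$. Hence $E=2\pi\alpha$ and $\lambda=2\pi$, the curves \eqref{eq: curve} are helices, and $\mathcal J(a,x)=|x|^2/2+6\pi a/|x|$ for small $a$.

\item For the simple random walk on $\mathbb Z^3$ and $x$ on the third axis, the optimal trajectories project onto scaled translates of an oval $\cosh u_1+\cosh u_2=\mathrm{const}$.
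\end{enumerate}

Section~\ref{Sec: zonoid} contains the refinement of Tilli's bound, and Section~\ref{Sec: stability} contains the stability estimate. Both are purely geometric. The theorems are proved in Section~\ref{Sec: proofs}.

\section{The zonoid lemmas}\label{Sec: zonoid}

We describe a curve by its velocity $v=h'\in L^1$ and write $V(v)$ for $V(h)$. On the simplex $\T:=\{0<r_1<r_2<r_3<1\}$, put $\Delta=\Delta_v:=\det(v(r_1),v(r_2),v(r_3))$, with positive and negative parts $\Delta^\pm$, and define
\[
Z(v):=\int_\T|\Delta|,\qquad \tilde Z(v):=\int_\T\Delta,\qquad N(v):=\int_\T\Delta^-.
\]
Then $Z=\tilde Z+2N$, and integration in $r_1$ and $r_3$ gives $\tilde Z(v)=6\tilde V(h)$.

For $\eta\in[0,1/10]$, we cut $\T$, up to a null set, into line segments. On each segment one coordinate varies and the other two are {\it frozen}. There are three types:
\begin{enumerate}[label=(\roman*)]
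\item $r_2$ varies over $(r_1,r_3)$, where $r_1>\eta$ or $r_3<1-\eta$;
\item $r_2$ varies over $(r_1,\eta)$, where $r_1<\eta$ and $r_3>1-\eta$;
\item $r_1$ varies over $(0,\eta)$, where $r_2>\eta$ and $r_3>1-\eta$.
\end{enumerate}
The {\it defect} of $v$ is
\[
R_\eta(v):=\int\min\Big(\int_J\Delta^+,\int_J\Delta^-\Big)dJ,
\]
where $J$ runs over these segments and $dJ$ is the Lebesgue measure in the frozen coordinates. The following lemma without the term $R_\eta$ is Tilli's inequality~\cite{Tilli}.

\begin{lem}\label{lem: defect}
For every $v\in L^1$ and $\eta\in[0,1/10]$, we have $6V(v)\le Z(v)-R_\eta(v)$.
\end{lem}

\begin{proof}
Both sides are continuous in $L^1$. Hence we may assume that $v$ is a step function, and include $\eta$ and $1-\eta$ among its break points. The curve is then a polygonal line with edges $w_1,\ldots,w_n$.

By a theorem of Rogers and Shephard~\cite{RS}, for compact sets $A,B\subset\R^d$ and $w\neq0$, the volume $f(k)$ of $\conv(A\cup(B+kw))$ is convex in $k$. Hence $f(1)-f(0)\le\lim_{k\to\infty}f(k)/k$. Contracting along $w$, we see that this limit is the volume of $\conv(\pi A\cup(\pi B+w))$, where $\pi$ is the orthogonal projection along $w$.

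For $d=3$ and a one-point set $B$, the last body is a cone. Deleting the edges one by one, starting from $w_n$, we get
\[
6V(v)\le\sum_k2|w_k|A_k,
\]
where $A_k$ is the area of the convex hull of the line $w_1,\ldots,w_{k-1}$ projected along $w_k$.

For $d=2$ that body is a trapezoid. Suppose we delete the $j$th edge of the projected line and join the two remaining parts. Then $2|w_k|A_k$ decreases by at most the sum, over these two parts, of the oscillation of the partial sums in $i$ of $\det(w_i,w_j,w_k)$. Each oscillation is at most the larger of the sum of the positive parts and the sum of the negative parts of the terms.

If $w_k$ is traversed before time $1-\eta$, delete the projected edges from left to right. This produces segments of type (i). Otherwise, first delete from left to right the edges traversed after time $\eta$, producing types (i) and (iii), and then the remaining ones, producing type (ii). Altogether,
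\[
6V(v)\le\int\max\Big(\int_J\Delta^+,\int_J\Delta^-\Big)dJ=Z(v)-R_\eta(v).\qedhere
\]
\end{proof}

From now on we identify $\R^3$ with $\mathbb C\times\R$, and write $w=(w_H,w_Z)$ for the horizontal and vertical parts of a vector. The dot always denotes the real scalar product, and $\|\cdot\|$ is the norm of $L^2[0,1]$. Put
\[
e(t):=e^{2\pi it},\qquad v_0(t):=(e(t),1).
\]
Thus $v_0$ is the velocity of a helix, and
\[
\Delta_0:=\Delta_{v_0}=4\sin\pi(r_2-r_1)\,\sin\pi(r_3-r_2)\,\sin\pi(r_3-r_1)>0.
\]
For $v=(\xi,1)$, adding a constant to $\xi$ does not change $\Delta$. Hence \eqref{eq: signed} gives, in terms of the Fourier coefficients of $\xi$,
\begin{equation}\label{eq: Fourier}
2\pi\tilde Z(\xi,1)=\sum_{n\neq0}|\hat\xi(n)|^2/n.
\end{equation}
The next lemma solves the problem that appears in the limit of small volumes. It uses the lift zonoid of Koshevoy and Mosler~\cite{KM}.

\begin{lem}\label{lem: graph}
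For every $\xi\in L^2$, we have $12\pi V(\xi,1)\le2\pi Z(\xi,1)\le\|\xi\|^2$. If $12\pi V(\xi,1)=\|\xi\|^2=1$, then $\xi(t)=e(t_0\pm t)$ a.e.\ for some $t_0$ and some sign.
\end{lem}

\begin{proof}
The first inequality follows from Lemma~\ref{lem: defect}. For the second one we may assume that $\xi$ has mean zero. The zonoid $\{\int_0^1f\,(\xi,1)dt:0\le f\le1\}$ has volume $Z(\xi,1)$; see \cite[Section~5.3]{Schneider}. Its section at height $y\in[0,1]$ has the support function $H(\theta,y)=\int_0^yq_\theta$, where $q_\theta$ is the decreasing rearrangement of $\xi\cdot e^{i\theta}$. Since $H$ vanishes at $y=0$ and $y=1$, Wirtinger's inequality gives
\[
Z(\xi,1)=\frac12\int_0^1\!\!\int_0^{2\pi}\big(H^2-(\partial_\theta H)^2\big)d\theta dy\le\frac1{2\pi^2}\int_0^{2\pi}\|\xi\cdot e^{i\theta}\|^2d\theta=\frac{\|\xi\|^2}{2\pi}.
\]

In the case of equality, $\xi$ has mean zero and $H=\pi^{-1}\sin\pi y$. This determines the distributions of all projections of $\xi$, so $\xi$ is uniformly distributed on the unit circle. Moreover, $R_0(\xi,1)=0$. Thus for a.e.\ $s<t$, almost all values of $\xi$ on $(s,t)$ lie in one of the two arcs with the ends $\xi(s)$ and $\xi(t)$.

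Fix a Lebesgue point $s$ of $\xi$ for which this is true for a.e.\ $t>s$. Write $\xi(t)=\xi(s)e(\psi(t))$, where $\psi$ is uniformly distributed on $(0,1)$. Either the essential infimum of $\psi$ over $(s,t)$ is $0$ for all $t>s$, or its essential supremum is $1$ for all $t>s$. In the first case, $\psi(r)\le\psi(t)$ for a.e.\ $s<r<t$. By the uniform distribution, this gives $t-s\le\psi(t)\le t$ for a.e.\ $t>s$. In the second case the same is true of $1-\psi$. It remains to let $s\to0$.
\end{proof}

\section{The stability lemma}\label{Sec: stability}

Denote by $\tilde Z'(v)$ the derivative of the cubic form $\tilde Z$ at $v$.

\begin{lem}\label{lem: stability}
There are constants $c\in(0,1/2)$, $C_*\ge1$ and $\rho>0$ with the following property. Let $v_*$ be $1$-periodic with $\|v_*-v_0\|_{C^2}\le\rho$, and let $\|\delta\|_{L^1}\le\rho$. Then
\[
12\pi V(v_*+\delta)\le2\pi\tilde Z(v_*)+2\pi\tilde Z'(v_*)\delta+\int_0^1\varphi(\delta(t))dt+2|\hat\delta_H(1)|^2,
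\]
where $\varphi(w):=\min\{(1-c)|w_H|^2+C_*w_Z^2,\ C_*|w|\}$.
\end{lem}

The essential point is the factor $1-c$, since the energy will supply the coefficient $1-o(1)$. We need two preliminary facts. The first concerns large values of $\delta$. For $w\in\R^3$ and $t\in[0,1]$, put
\begin{align*}
b(w)&:=\iint_{r<r'}|\det(w,v_0(r),v_0(r'))|\,drdr',\\
\omega_1(t,w)&:=\iint_{r<t<r'}\det(v_0(r),w,v_0(r'))^-\,drdr',\\
\omega_2(t,w)&:=\int_0^1\min_\pm\int_{t\wedge r}^{t\vee r}\det(w,v_0(q),v_0(r))^\pm\,dq\,dr,
\end{align*}
and $\omega:=\omega_1+\omega_2$. These functions are continuous, and Lipschitz in $w$. They measure the growth of $Z$ and $R_0$ when a short edge directed along $w$ is inserted into the helix at time $t$. We have $\omega(t,v_0(t))=0$, and $b(v_0(t))=3Z(v_0)=3/(2\pi)$ by symmetry.

\begin{sublem}\label{sub: large}
Let $w=(z,1)$. Then $2\pi b(w)\le2+|z|^2$, and $\omega(t,w)>0$ unless $z=e(t)$. Moreover,
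\begin{equation}\label{eq: gradient}
2\pi\tilde Z'(v_0)\delta=\int_0^1(2e\cdot\delta_H+\delta_Z)dt.
\end{equation}
\end{sublem}

\begin{proof}
Apply Lemma~\ref{lem: graph} to a function that equals $z$ on a set of measure $k$ and is uniformly distributed on the unit circle elsewhere. We get
\[
(1-k)^3+2\pi k(1-k)^2b(w)\le1-k+k|z|^2,
\]
and the first claim follows as $k\to0$. Next, $\tilde Z'(v_0)\delta=\int_0^1F\cdot\delta$, where $F(t)\cdot w\le b(w)$ with equality at $w=v_0(t)$. So the affine function $2\pi F(t)\cdot(z,1)$ is tangent to $2+|z|^2$ at $e(t)$. This gives \eqref{eq: gradient}.

Suppose that $\omega(t,w)=0$ and $0<t<1$. Then $\det(v_0(r),w,v_0(r'))\ge0$ for $0\le r\le t\le r'\le1$. Since $v_0(0)=v_0(1)$, the choices $(r,r')=(0,t)$ and $(t,1)$ show that $w=v_0(t)+k(v_0(t)-v_0(0))$ for some real $k$. The choice $r=t<r'<1$ gives $k\ge0$. For $t<r<1$, the function $q\mapsto\det(w,v_0(q),v_0(r))$ equals $-k\Delta_0(0,t,r)$ at $q=t$. At a fixed $q\in(t,1)$, it tends to $(1+k)\Delta_0(t,q,1)>0$ as $r\to1$. If $k>0$, it therefore changes sign on $(t,r)$ for all $r$ close to $1$, contrary to $\omega_2=0$. Hence $w=v_0(t)$.

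If $t=0$ and $z\neq e(0)$, then $z$ lies on a line through $e(q)$ and $e(r)$, with $0<q<r<1$ and $z\neq e(r)$. The same function changes sign at $q$, and a change of sign persists for nearby $r$. Thus $\omega_2>0$. The case $t=1$ is symmetric.
\end{proof}

The second fact concerns small values of $\delta$. For a point of $\T$, let $\varrho$ be the largest of the three distances between $r_1,r_2,r_3$ in $\R/\mathbb Z$. In the rest of this section, $C$ denotes absolute constants.

\begin{sublem}\label{sub: small}
Let $y\ge0$ be a function on $[0,1]$ and $Y:=\max_iy(r_i)$. For every $\varrho_0>0$,
\[
\int_{\{\varrho\le\varrho_0\}}(\varrho Y-\Delta_0)^+\le C\varrho_0\|y\|^2,\qquad \int_\T(Y^2-\varrho Y^{3/2})^+\le C\int_0^1y^3.
\]
\end{sublem}

\begin{proof}
Bound each integrand by the sum of three terms, with $Y$ replaced by $y(r_i)$. Fix $r_i$, write $y=y(r_i)$, and integrate over the other two coordinates. If $\varrho'$ is the smallest of the three distances, then $\Delta_0\ge\varrho^2\varrho'$, and the pair $(\varrho,\varrho')$ has a bounded density. The first bound follows from $\int_0^\infty(\varrho y-\varrho^2\varrho')^+d\varrho'=y^2/2$. The second one holds because $\{\varrho\le\sqrt y\}$ has measure at most $Cy$.
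\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem: stability}}]
We will choose a small $\eta>0$, then a small $\varepsilon\in(0,1)$, then $c$ and $C_*$, and finally $\rho\le\varepsilon$. Put $v:=v_*+\delta$ and
\[
B:=\{t:|\delta(t)|>\varepsilon\},\qquad m:=\int_B|\delta|,\qquad d:=\delta\,\mathbf 1_{B^c},\qquad \bar v:=v_*+d.
\]
The symbol $o(\cdot)$ refers to $\rho\to0$ with $\eta$ and $\varepsilon$ fixed, uniformly in $v_*$ and $\delta$. Note that $m\le\rho$, that $|B|$ and $\int_B|v|$ are at most $Cm/\varepsilon$, and that both $v$ and $\bar v$ are within $2\rho$ of $v_0$ in $L^1$.

\smallskip
Step 1. The contribution of $B$.

In an integral of determinants with one time $t\in B$ fixed, replacing the other two velocities by $v_0$ causes an error $o(1+|v(t)|)$. So does adding or removing a set of measure $o(1)$ in the other two times. Applying this to the triples that meet $B$, we get
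\begin{equation}\label{eq: Z}
Z(v)\le Z(\bar v)+\int_B\Big(b(v(t))-\frac3{2\pi}\Big)dt+o(m).
\end{equation}
For the same reason, these triples contribute $o(m)$ to $N(\bar v)$.

Now consider $R_0(v)$. The segments with exactly one frozen coordinate in $B$ contribute $\int_B\omega_2(t,v(t))dt+o(m)$. Since $\Delta_v\to\Delta_0>0$ in $L^1(\T)$, all segments outside a set of measure $o(1)$ have no frozen coordinate in $B$ and satisfy $\int_J\Delta_v>0$. For them, the minimum in the definition of $R_0$ is $\int_J\Delta_v^-$. Keeping only $r_2\in B$ in this integral, we obtain $\int_B\omega_1(t,v(t))dt+o(m)$. Hence
\begin{equation}\label{eq: R0}
R_0(v)\ge\int_B\omega(t,v(t))dt+o(m).
\end{equation}

\smallskip
Step 2. A lower bound for $R_\eta$.

Call a segment {\it short} if $\varrho\le3\eta$ on it, and {\it long} otherwise. All segments of type (ii) are short. For a long segment of type (i) or (iii), the difference of the frozen coordinates lies in $[\eta,1-\eta]$. Therefore $\int_J\Delta_0$ is bounded below by a positive number that depends only on $\eta$. This is the purpose of types (ii) and (iii): they prevent the frozen coordinates of a long segment from lying near $0$ and $1$, where $v_0$ takes the same value.

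If the frozen coordinates are not in $B$, then $|\int_J\Delta_v-\int_J\Delta_0|\le C\varepsilon$. For $\varepsilon$ small in terms of $\eta$, every such long segment thus contributes $\int_J\Delta_v^-$ to $R_\eta(v)$. Consequently,
\begin{equation}\label{eq: Reta}
R_\eta(v)\ge N(\bar v)-N_\eta+o(m),\quad\text{where}\quad N_\eta:=\int_{\{\varrho\le3\eta\}}\Delta_{\bar v}^-.
\end{equation}
Average the inequalities of Lemma~\ref{lem: defect} for $0$ and $\eta$, and use \eqref{eq: Z}--\eqref{eq: Reta} and $Z=\tilde Z+2N$. This gives
\begin{equation}\label{eq: average}
12\pi V(v)\le2\pi\tilde Z(\bar v)+3\pi N(\bar v)+\pi N_\eta+\int_BG(t,v(t))dt+o(m),
\end{equation}
where $G(t,w):=2\pi b(w)-\pi\omega(t,w)-3$.

\smallskip
Step 3. The terms with $\bar v$.

Define
\[
Q:=\|d_H\|^2-2\pi\tilde Z(d_H,1).
\]
By \eqref{eq: Fourier}, we have $2Q\ge\|d_H\|^2-|\hat d_H(1)|^2$. Since $\tilde Z$ is quadratic in the horizontal part of the velocity and linear in the vertical part,
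\begin{equation}\label{eq: expansion}
2\pi\tilde Z(\bar v)\le2\pi\tilde Z(v_*)+2\pi\tilde Z'(v_*)d+\|d_H\|^2-Q+C\varepsilon\|d\|^2+C\|d_H\|\|d_Z\|.
\end{equation}

We claim that $\Delta_{v_*}\ge(1-C\rho)\Delta_0$. By periodicity and a cyclic permutation of the columns, we may place the three times in an interval of length $2/3$. The determinant is then the product of the three differences of times, which is comparable to $\Delta_0$, and the determinant of the divided differences of $v_*$ of orders $0,1,2$. The latter is within $C\rho$ of that for $v_0$, which proves the claim.

Put $M:=\max_i|d(r_i)|$ and $M_Z:=\max_i|d_Z(r_i)|$. The vectors $v_*(r_j)\times v_*(r_k)$ have norms at most $C\varrho$, and differ by at most $C\rho\varrho$ from the corresponding vectors for $v_0$. Expanding the determinant, we first get $\Delta_{\bar v}\ge\Delta_0/2-C\varrho M-CM^2$. Since $|d|\le\varepsilon$, Sublemma~\ref{sub: small} yields
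\begin{equation}\label{eq: near}
N_\eta\le C(\eta+\varepsilon)\|d\|^2.
\end{equation}

For $N(\bar v)$ we need an accurate constant. We compare $\bar v$ with $v_1:=(\theta e+d_H/\theta,1)$, where $\theta:=\sqrt{9/10}$. The first Fourier coefficient does not enter $Q$, so Lemma~\ref{lem: graph} and \eqref{eq: Fourier} give
\[
4\pi N(v_1)=2\pi Z(v_1)-2\pi\tilde Z(v_1)\le Q/\theta^2.
\]
The constant term of $\Delta_{v_1}$ as a polynomial in $d_H$ is $\frac9{10}\Delta_0$, and its linear term is that of $\Delta_{v_0+(d_H,0)}$. Therefore,
\[
\Delta_{\bar v}\ge\Delta_{v_1}+\Delta_0/20-C\varrho(\rho M+M_Z)-CM^2,
\]
and Sublemma~\ref{sub: small} gives
\begin{equation}\label{eq: N}
3\pi N(\bar v)\le\tfrac56Q+C\varepsilon\|d\|^2+C\|d_Z\|^2.
\end{equation}

Add up \eqref{eq: expansion}, \eqref{eq: near} and \eqref{eq: N}. The remaining term $-Q/6$ is at most $(|\hat d_H(1)|^2-\|d_H\|^2)/12$. Hence for $\eta$ and $\varepsilon$ small enough, the sum of the first three terms on the right-hand side of \eqref{eq: average} is at most
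\begin{equation}\label{eq: good}
2\pi\tilde Z(v_*)+2\pi\tilde Z'(v_*)d+\tfrac{19}{20}\|d_H\|^2+C\|d_Z\|^2+|\hat d_H(1)|^2.
\end{equation}
The two norm terms here add up to at most $\int_{B^c}\varphi(\delta)$ if $c\le1/20$ and $C_*$ is large. Also, $|\hat d_H(1)|^2\le2|\hat\delta_H(1)|^2+2m^2$, and $m^2=o(m)$.

\smallskip
Step 4. The integral over $B$.

Put $g(t,w):=G(t,v_0(t)+w)-2e(t)\cdot w_H-w_Z$. This function is continuous and satisfies $|g(t,w)|\le C|w|$. By Sublemma~\ref{sub: large}, $g(t,w)<|w_H|^2$ when $w_Z=0$ and $w\neq0$. It follows that for $c$ small and $C_*$ large,
\[
g(t,w)\le\varphi(w)-c|w|,\qquad |w|\ge\varepsilon.
\]
Indeed, the linear bound takes care of the second expression in $\varphi$, and also of the first one for large $|w|$. On the remaining compact set, the strict inequality holds with a uniform margin for small $|w_Z|$, and the other values of $w_Z$ are handled by increasing $C_*$.

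Using \eqref{eq: gradient} and the uniform closeness of $v_*$ to $v_0$, we conclude that
\[
\int_BG(t,v(t))dt\le2\pi\tilde Z'(v_*)(\delta-d)+\int_B\varphi(\delta)-cm+o(m).
\]
Substitute this and \eqref{eq: good} into \eqref{eq: average}. For $\rho$ small enough, $-cm$ absorbs the terms $o(m)$.
\end{proof}

\section{Proofs of the main results}\label{Sec: proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: main}}]
Step 1. The curves \eqref{eq: curve}.

Let $A(\alpha,\beta)$ be the area of the section of $\Omega_{\alpha,x}$ by the plane $u\cdot\ell=\beta$. By the Brunn--Minkowski inequality and strict convexity of $K$, the function $\sqrt A$ is strictly concave where it is positive; compare with~\cite{V}. Hence the largest section is unique, and $\sqrt E$ is strictly concave in $\alpha$. For the largest section, the coarea formula gives
\begin{equation}\label{eq: coarea}
\partial_\alpha A=\lambda,\qquad 0=\partial_\beta A=-\int_\Gamma\frac{(\nabla K(u)-x)\cdot\ell}{|\ell\times\nabla K(u)|}\,\sigma(du).
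\end{equation}
The concave function $\sqrt E$ is touched from below by the smooth function $\sqrt{A(\cdot,\beta)}$, so $\partial_\alpha E=\lambda$. Thus \eqref{eq: alpha} reads
\[
a=a(\alpha):=|x|E/(3\lambda^2),
\]
and $a(\alpha)$ is continuous and strictly increasing.

A curve \eqref{eq: curve} satisfies
\begin{equation}\label{eq: EL}
\nabla I(h'(t))=u(t)=u(0)\pm\lambda\,\ell\times h(t).
\end{equation}
Its projection along $x$ is therefore closed and bounds the area $E/\lambda^2$. Together with the second equality in \eqref{eq: coarea}, this gives $h(1)=x$ and $|\tilde V(h)|=a(\alpha)$. Finally, $I(h')=u\cdot h'-K(u)=u\cdot(h'-x)+I(x)-\alpha$. Integrating and using \eqref{eq: EL}, we see that $I_C(h)$ is the right-hand side of \eqref{eq: rate}.

\smallskip
Step 2. Normalization.

Replacing $K(u)$ by $K(u+\nabla I(x))-K(\nabla I(x))$ does not change the curves \eqref{eq: curve}, and subtracts $I(x)$ from the energy of every curve ending at $x$. The family \eqref{eq: curve} is also covariant under invertible linear maps of the walk. We may thus assume that
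\[
x=\nabla K(0)=(0,0,1),\qquad \nabla^2K(0)=\mathrm{diag}(1,1,\kappa).
\]
As $x$ runs over $\mathcal X$, the normalized functions $K$ form a compact family in $C^\infty$ near $0$, and $\kappa$ stays in a compact subset of $(0,\infty)$. All limits below are uniform over this family.

Put $s:=\sqrt{2\alpha}$ and let $s\to0$. The {\it rescaled velocity} of a curve $h$ is $(h'_H/s,h'_Z)$. The body $\Omega_{\alpha,x}/s$ tends to the ellipsoid $|u_H|^2+\kappa u_Z^2\le1$, and its largest horizontal section tends to the central one. Since $(K(su)-su_Z)/s^2$ converges with all its derivatives, we obtain
\[
\lambda\to2\pi,\qquad a(\alpha)\sim s^2/(12\pi),\qquad I_C(h)\sim s^2/2.
\]
Moreover, by the differential equation in \eqref{eq: curve}, the rescaled velocity of $h$ is within $o(1)$ of some $v_0(t_0\pm t)$ in $C^2$. By Step~3 of the proof of Lemma~\ref{lem: stability}, its determinant $\Delta$ has a constant strict sign. The signed volume of a tetrahedron inscribed in $h$ is a multiple of an integral of $\Delta$ over a box. Hence $h$ is convex, and $V(h)=a(\alpha)$ by \eqref{eq: signed}.

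To prove Part 1, it remains to show that for small $s$, every curve $g$ with
\begin{equation}\label{eq: competitor}
g(1)=x,\qquad V(g)\ge a(\alpha),\qquad I_C(g)\le I_C(h)
\end{equation}
is of the form \eqref{eq: curve}. Suppose this fails along a sequence $s\to0$. Let $v$ be the rescaled velocity of $g$.

\smallskip
Step 3. Convergence to a helix.

For $w\in\R^3$ put $w^s:=(sw_H,w_Z)$ and $|w|_s^2:=|w_H|^2+w_Z^2/(\kappa s^2)$. Uniformly in $w$ and in $y=x+O(s)$,
\begin{equation}\label{eq: Taylor}
\frac2{s^2}\big(I(y+w^s)-I(y)-\nabla I(y)\cdot w^s\big)\ge(1-o(1))\min\big(|w|_s^2,\ s^{-1/2}|w|_s\big).
\end{equation}
This follows from Taylor's formula if $|w|_s\le s^{-1/2}$, and then from convexity for the other $w$.

Apply \eqref{eq: Taylor} with $y=x$ and $w=v(t)-x$. By \eqref{eq: competitor}, the integral of the minimum is at most $1+o(1)$. Hence $v_Z\to1$ in $L^1$, and $v_H$ is the sum of a function that tends to $0$ in $L^1$ and a function $\xi_s$ with $\|\xi_s\|\le1+o(1)$. Along a subsequence, $\xi_s$ converges weakly to some $\xi$ with $\|\xi\|\le1$. The rescaled curves converge uniformly, so $12\pi V(\xi,1)\ge1$. By Lemma~\ref{lem: graph}, $\xi(t)=e(t_0\pm t)$. In particular $\|\xi\|=1$, so the convergence of $\xi_s$ is strong, and $v\to(\xi,1)$ in $L^1$.

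Rotations and reflections of the horizontal plane preserve the normalization. We may thus assume that $v\to v_0$ in $L^1$ and that $\hat v_H(1)$ is real and positive. Take the plus sign in \eqref{eq: curve}, and denote the rescaled velocity of $h$ by $v_*$. Changing $u(0)$ shifts $v_*$ in time, so we can make the first Fourier coefficient of its horizontal part real and positive as well. Then $v_*\to v_0$ in $C^2$. The difference $\delta:=v-v_*$ has mean zero and tends to $0$ in $L^1$, and $\chi:=\hat\delta_H(1)$ is real.

\smallskip
Step 4. The difference vanishes.

Put $\Lambda:=2\pi\tilde Z'(v_*)\delta$ and $W:=\int_0^1\varphi(\delta)$. By \eqref{eq: gradient},
\begin{equation}\label{eq: chi}
\Lambda=2\chi+o(\|\delta\|_{L^1}).
\end{equation}
Since $6V(v)\ge\tilde Z(v_*)$ by \eqref{eq: competitor}, Lemma~\ref{lem: stability} gives
\begin{equation}\label{eq: lower}
\Lambda+W+2\chi^2\ge0.
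\end{equation}

Because $\delta$ has mean zero, \eqref{eq: signed} and \eqref{eq: EL} yield
\[
\frac2{s^2}\int_0^1\nabla I(h')\cdot\delta^s\,dt=\frac{2\lambda}{s}\int_0^1(ih_H)\cdot\delta_H\,dt=\frac{\lambda}{2\pi}\Lambda.
\]
For small $s$, the right-hand side of \eqref{eq: Taylor} is at least $(1+c/2)\varphi(w)$. Integrate \eqref{eq: Taylor} with $y=h'(t)$ and $w=\delta(t)$. Using $I_C(g)\le I_C(h)$ and $\lambda\to2\pi$, we get
\begin{equation}\label{eq: upper}
\Lambda+(1+c/3)W\le0.
\end{equation}

By \eqref{eq: lower} and \eqref{eq: upper}, both $W$ and $\Lambda$ are $O(\chi^2)$. Then \eqref{eq: chi} gives $\chi=o(\|\delta\|_{L^1})$. On the other hand, $2\varphi(w)\ge\min(|w|^2,|w|)$, so $\|\delta\|_{L^1}\le\sqrt{2W}+2W=O(|\chi|)$. Hence $\delta=0$ and $g=h$ for small $s$. This contradiction proves Part~1.

For Part 2, note that $\mu\in\mathcal D$. If $h$ is a minimizer for $\mathcal J_V(a)$, then by Jensen's inequality, $I(h(1))\le\mathcal J_V(a)\le\mathcal J(a,\mu)\to0$ as $a\to0$. Hence $h(1)\to\mu$. Since $h$ is also a minimizer for $\mathcal J(a,h(1))$, Part~1 applies with $\mathcal X$ a small closed ball around $\mu$.
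\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: length}}]
Scale the curve so that $D=1$, assume that $L>1$, and parametrize it with constant speed. For the standard Gaussian distribution, its energy is $L^2/2$. The helices \eqref{eq: curve} with the same endpoint and $\alpha=(L^2-1)/2$ have this energy and the volume $(L^2-1)/(12\pi)$. As shown above, for small $\alpha$ they are the only curves that satisfy \eqref{eq: competitor}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: nonconvex}}]
We use the face-centred cubic lattice. Let $f_1,f_2,f_3$ be the standard basis, and put $f_{ij}:=f_i+\ldots+f_{j-1}$ for $1\le i<j\le4$. These six vectors are the edges of a tetrahedron. Three of them have determinant $\pm1$ if they form a spanning tree of its graph, and $0$ otherwise. Put $\mathcal B:=\conv\{\pm f_{ij}\}$.

For weights $y_{ij}\ge0$ with sum $1$, let $P(y)$ be the sum, over the $16$ spanning trees, of the products of the weights. Define
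\[
m_k:=\max_y\big(P(y)-k\,y_{12}y_{14}y_{34}\big),\qquad k=1,2.
\]
By symmetry, the subtracted monomial can be replaced by that of any other spanning path.

\smallskip
Step 1. If $h'\in\mathcal B$ a.e., then $6|\tilde V(h)|\le m_2$.

The signed volume is continuous under uniform convergence of curves of bounded length. So it suffices to consider polygonal lines whose edges are multiples of the $f_{ij}$, with the absolute values of the coefficients summing to $1$. The signed volume is affine under a transfer of weight between two edges parallel to the same $f_{ij}$. Hence we may assume that there is one edge for each $f_{ij}$.

The directions of the six edges orient the complete graph on four vertices. Some $4$-cycle has at least three edges oriented the same way around it: take a directed Hamiltonian path, which every tournament has, and close it. The signs in the linear relation between the four vectors of this cycle cannot alternate in time. By Cramer's rule, their four time-ordered determinants take both signs. Each of them corresponds to a spanning path, so $6|\tilde V(h)|\le m_2$.

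\smallskip
Step 2. There is a curve with $h'\in\mathcal B$ a.e.\ and $6V(h)\ge m_1$.

Take positive weights $y$. Consider the polygonal line with vertices $p_0,\ldots,p_6$ whose edges $w_1,\ldots,w_6$ are the vectors $y_{ij}f_{ij}$ in the order $34,14,12,13,23,24$. A direct check shows that all the time-ordered determinants are non-negative, except for $\det(w_1,w_2,w_3)=-y_{12}y_{14}y_{34}$.

The vectors $w_2,\ldots,w_6$ lie in this cyclic order on the boundary of the cone spanned by $f_{12},f_{23},f_{24}$. After an arbitrarily small perturbation, all their determinants are positive. Then $p_1,\ldots,p_6$ span a cyclic polytope, and six times its volume is the sum of these determinants. The point $p_0$ lies beyond its facets $p_1p_jp_{j+1}$ for $j=3,4,5$. The cones from $p_0$ over these facets have the volumes $\frac16\det(w_1,w_2+\ldots+w_j,w_{j+1})$. Adding up and removing the perturbation, we get $6V\ge P(y)-y_{12}y_{14}y_{34}$. By continuity, this holds for all $y$.

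\smallskip
Step 3. We have $m_1>m_2$.

This is clear if $m_2$ is attained at positive weights. Otherwise, $m_2$ is at most the maximum of $P$ with one weight equal to zero, say $y_{23}$. Put $y':=y_{12}+y_{24}$, $y'':=y_{13}+y_{34}$ and $z:=(y'+y'')/2$. Then
\[
P(y)=y_{14}y'y''+y_{12}y_{24}y''+y_{13}y_{34}y'\le z^2\Big(1-\frac{3z}2\Big)\le\frac{16}{243}.
\]
Equal weights give $m_1\ge15/216>16/243$.

\smallskip
Step 4. The random walk.

Let $Y$ take the twelve values $\pm f_{ij}$ with probabilities at least $1/13$, chosen so that $\E Y\neq0$. Let $X_1$ be the sum of $Y$ and an independent centred Gaussian vector with covariance $\varepsilon\,\mathrm{Id}$. The function $I$ is the infimal convolution of the rate functions of the two summands. Hence $I\le\log13$ on $\mathcal B$, and $I(w)\ge\dist(w,\mathcal B)^2/(2\varepsilon)$ everywhere.

Put $a:=m_1/6$. By Step~2, $\mathcal J_V(a)\le\log13$. The velocity of every minimizer $h$ is therefore within $O(\sqrt\varepsilon)$ in $L^1$ of a function with values in $\mathcal B$. By Steps~1 and~3, for $\varepsilon$ small enough,
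\[
6|\tilde V(h)|\le m_2+O(\sqrt\varepsilon)<m_1=6V(h).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} A.~Akopyan and V.~Vysotsky. Large deviations of convex hulls of planar random walks and Brownian motions. {\em Ann. H. Lebesgue}, 4:1163--1201, 2021.

\bibitem{ALM} C.~Am\'endola, D.~Lee, and C.~Meroni. Convex hulls of curves: volumes and signatures. arXiv:2301.09405, 2023.

\bibitem{Busemann} H.~Busemann. The isoperimetric problem in the Minkowski plane. {\em Amer. J. Math.}, 69:863--871, 1947.

\bibitem{Cygan} W.~Cygan, N.~Sandri\'c, S.~\v{S}ebek, and A.~Wade. Iterated-logarithm laws for convex hulls of random walks with drift. {\em Trans. Amer. Math. Soc.}, 377:6695--6724, 2024.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. {\em Large deviations techniques and applications}. Springer, New York, second edition, 1998.

\bibitem{Egervary} E.~Egerv\'ary. On the smallest convex cover of a simple arc of space-curve. {\em Publ. Math. Debrecen}, 1:65--70, 1949.

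\bibitem{KM} G.~Koshevoy and K.~Mosler. Lift zonoids, random convex hulls and the variability of random vectors. {\em Bernoulli}, 4:377--399, 1998.

\bibitem{Nudelman} A.~A. Nudel'man. Isoperimetric problems for the convex hulls of polygonal lines and curves in higher-dimensional spaces. {\em Mat. Sb. (N.S.)}, 96(138):294--313, 1975.

\bibitem{Pach} J.~Pach. On an isoperimetric problem. {\em Studia Sci. Math. Hungar.}, 13:43--45, 1978.

\bibitem{RS} C.~A. Rogers and G.~C. Shephard. Some extremal problems for convex bodies. {\em Mathematika}, 5:93--102, 1958.

\bibitem{Schneider} R.~Schneider. {\em Convex bodies: the Brunn--Minkowski theory}. Cambridge University Press, Cambridge, second edition, 2014.

\bibitem{Schoenberg} I.~J. Schoenberg. An isoperimetric inequality for closed curves convex in even-dimensional Euclidean spaces. {\em Acta Math.}, 91:143--164, 1954.

\bibitem{Tilli} P.~Tilli. Isoperimetric inequalities for convex hulls and related questions. {\em Trans. Amer. Math. Soc.}, 362:4497--4509, 2010.

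\bibitem{V} V.~Vysotsky. The isoperimetric problem for convex hulls and the large deviations rate functionals of random walks. arXiv:2306.12359, 2023.

\bibitem{Zalgaller} V.~A. Zalgaller. Extremal problems on the convex hull of a space curve. {\em Algebra i Analiz}, 8(3):1--13, 1996.

\end{thebibliography}
\end{document}
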